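\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath,enumerate}
\usepackage{a4,parskip}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mB}{\mathcal{B}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mX}{\mathcal{X}}
\newcommand{\mY}{\mathcal{Y}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SO}{SO}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
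\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{definition}
\newtheorem{Problem}[Theorem]{Problem}

\begin{document}

\title[Automorphism groups without periodic curves]{Zariski dense automorphism groups of rational surfaces without periodic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Gizatullin's problem asks whether a rational surface with many automorphisms carries an anti-pluricanonical curve.
By a theorem of Cantat and Dolgachev, it does if the automorphism group has finite index in the Weyl group.
We show that Zariski density is not enough.
There are blow-ups of the complex plane in ten points with a Zariski dense group of automorphisms $\Z^8*\Z$ which has no periodic curve, and their anticanonical class is not pseudo-effective.
For every larger number of points, we construct an action of $\Z^6*\Z$ without periodic curves.
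Examples of both kinds exist over number fields.
\end{abstract}

\maketitle

\section{Introduction}

The classical rational surfaces with infinite discrete automorphism group are those of Halphen and Coble.
Both carry an effective divisor in some linear system $|-mK_X|$, and the automorphisms are governed by this divisor.
The same is true of many later examples, such as those of Blanc \cite{Blanc} and McMullen \cite{McM}.

Gizatullin asked whether an anti-pluricanonical curve has to exist as soon as $\Aut(X)$ has infinite image in the isometry group of $\Pic(X)$.
Harbourne observed that one can destroy all such curves by blowing up periodic points \cite{Har}.
The question is therefore posed for pairs $(X,\Gamma)$, with $\Gamma\subset\Aut(X)$, which admit no equivariant contraction.
The answer is positive for groups of zero entropy \cite{Giz}, \cite{Zhang}.
In general it is negative, since Bedford and Kim found an automorphism of positive entropy without invariant curves \cite{BK}.
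Lesieutre obtained automorphisms without periodic curves on blow-ups of twelve points by composing three Bertini involutions \cite{Les}.

This paper deals with the question for large groups.
If $X$ is the blow-up of $\PP^2$ in $n\geq 10$ points, then $\Aut(X)$ acts on the lattice $K_X^\bot$ of signature $(1,n-1)$ through the Weyl group $W_n$.
Cantat and Dolgachev classified the surfaces for which the image has finite index in $W_n$; on all of them $-K_X$ or $-2K_X$ is effective \cite{CD}.
They asked whether their theorem extends to groups which are only Zariski dense \cite[Rem.~1.1.b]{CD}.
(We ignore subgroups of finite index, so \emph{Zariski dense} will mean that the closure contains $\SO(K_X^\bot\otimes\R)$.)
Neither a cyclic group nor Lesieutre's group, which preserves a sublattice of type $E_6$, is Zariski dense.
Our main theorem shows that Zariski density forces no invariant curve of any kind.
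Here an irreducible curve is called \emph{$\Gamma$-periodic} if its orbit under $\Gamma$ is finite.

\begin{Theorem}
\label{thm}
There are a blow-up $X$ of $\PP^2_\C$ in ten distinct points and a subgroup $\Gamma\cong\Z^8*\Z$ of $\Aut(X)$ such that
\begin{enumerate}[(i)]
\item $X$ contains no $\Gamma$-periodic curve;
\item $-K_X$ is not pseudo-effective, so that $|-mK_X|=\emptyset$ for all $m>0$;
\item $\Gamma$ is Zariski dense in $\SO(K_X^\bot\otimes\R)\cong\SO(1,9)$.
\end{enumerate}
There are uncountably many such surfaces up to isomorphism.
Some of them are defined over a number field together with all their automorphisms.
\end{Theorem}

The number of points cannot be lowered, since any nine points lie on a cubic.
The rank $8$ is the largest possible for a unipotent subgroup of $W_{10}$.
Without the density statement, the construction works for any number of points:

\begin{Theorem}
\label{thm2}
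For every $n\geq 11$, there are a blow-up $X$ of $\PP^2_\C$ in $n$ distinct points and a subgroup $\Gamma\cong\Z^6*\Z$ of $\Aut(X)$ satisfying (i) and (ii).
The last two assertions of Theorem \ref{thm} hold as well.
\end{Theorem}

In both theorems $\Gamma$ acts faithfully on $\Pic(X)$, so it is non-elementary in the sense of \cite{CDuj}.
Thus non-elementary groups without periodic curves exist on blow-ups of $n$ points exactly when $n\geq 10$.

The proofs have two parts.
First we deform an anticanonical surface so that it loses its anticanonical curve, but keeps two contractions onto Halphen surfaces.
Then we arrange that certain fibrewise translations of the two Halphen surfaces have finite order on the fibres through the blown-up points.
Suitable powers of these translations lift to $X$ and generate $\Gamma$.
Lifting through periodic points is the idea of \cite{Har}, and the use of several contractions of one surface is that of \cite{Les}.
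The work lies in satisfying all torsion conditions simultaneously.
For this we use Betti coordinates as in \cite{CMZ}, which become explicit along the anticanonical locus.

Section \ref{s:aut} reduces the theorems to a statement about the Picard lattice.
Section \ref{s:Hal} collects what we need about Halphen surfaces.
The deformation is constructed in Section \ref{s:def}, and the torsion conditions are solved in Section \ref{s:proof}.
We end with two problems.

\section{Automorphisms of rational surfaces}
\label{s:aut}

\subsection{Basics about blow-ups of the plane}
\label{ss:basics}

Throughout, $n=9+k$ with $k\geq 1$.
Let $X$ be the blow-up of distinct points $P_1,\dots,P_n\in\PP^2$, the first four of which are in general position.
We identify $\Pic(X)$ with
\[
\Lambda=\Z e_0\oplus\dots\oplus\Z e_n,
\]
where $e_0$ is the class of a line and $e_1,\dots,e_n$ are the exceptional classes.
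A basis which arises in this way is called \emph{geometric}.
The canonical class is $K=-3e_0+e_1+\dots+e_n$, with $K^2=-k$.
An automorphism acting trivially on $\Lambda$ descends to $\PP^2$ and fixes $P_1,\dots,P_4$.
Hence $\Aut(X)$ acts faithfully on $\Lambda$.

By a \emph{root} we mean a vector of square $-2$ in $K^\bot$.
The Weyl group $W=W_n$ is generated by the reflections in the roots $e_i-e_{i+1}$ ($1\leq i<n$) and $e_0-e_1-e_2-e_3$.
It is an irreducible Coxeter group whose Tits form is non-degenerate and indefinite.
Such a group is Zariski dense in the orthogonal group of the form \cite{BH}, here in $\mathrm{O}(K^\bot\otimes\R)$.

\subsection{Transvections}

Let $F\in K^\bot$ be a non-zero isotropic vector and $\alpha\in K^\bot\cap F^\bot$.
The Eichler transvection
\begin{equation}
\label{eq:T}
T_{F,\alpha}(v)=v+(v\cdot F)\,\alpha-\Big(v\cdot\alpha+\tfrac12\,\alpha^2\,(v\cdot F)\Big)F
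\end{equation}
is a unipotent isometry of $\Lambda$ fixing $K$ and $F$, and $T_{F,\alpha+\beta}=T_{F,\alpha}T_{F,\beta}$.
For real $\alpha$, these isometries form the unipotent radical $U_F\cong\R^{n-2}$ of the stabiliser of $F$ in $\SO(K^\bot\otimes\R)$.

\begin{Proposition}
\label{Prop:crit}
Let $F,F'\in K^\bot$ be isotropic classes such that $F+F'$ is ample on $X$.
Let $M\subset K^\bot\cap F^\bot$ and $M'\subset K^\bot\cap F'^\bot$ be non-zero negative definite sublattices.
Assume that all $T_{F,\alpha}$ $(\alpha\in M)$ and all $T_{F',\alpha'}$ $(\alpha'\in M')$ are induced by automorphisms of $X$.
For $N$ large, the $N$-th powers of these automorphisms generate a group $\Gamma\cong M*M'$, and
\begin{enumerate}[(i)]
\item $X$ contains no $\Gamma$-periodic curve;
\item $-K$ is not pseudo-effective;
\item if $M'$ has rank $n-2$, then $\Gamma$ is Zariski dense.
\end{enumerate}
\end{Proposition}

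\begin{proof}
Ampleness gives $F\cdot F'>0$.
So $[F]$ and $[F']$ are distinct points on the sphere of isotropic lines in $K^\bot\otimes\R$.
Choose disjoint neighbourhoods $B, B'$ of them.
The complement of $[F]$ in the sphere is a Euclidean space on which $M$ acts as a discrete group of translations.
Hence, for $N$ large, each non-zero element of $NM$ maps the complement of $B$ into $B$.
The same holds for $NM'$ and $B'$.
By the ping-pong lemma, $\Gamma$ is the free product of $NM$ and $NM'$.

Let $D$ be a $\Gamma$-periodic curve.
Its class is fixed by $T_{F,\alpha}$ for some non-zero $\alpha\in M$.
As $\alpha\notin\Q F$, formula \eqref{eq:T} gives $D\cdot F=0$.
Likewise $D\cdot F'=0$, which contradicts ampleness.
This proves (i).
A non-zero pseudo-effective class has positive degree with respect to an ample class, while $K\cdot(F+F')=0$.
This proves (ii).

Under the assumption of (iii), the Zariski closure of $\Gamma$ contains $U_{F'}$.
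It then contains the conjugate $U_{F''}$, where $F''=T_{F,\alpha}(F')$ with $0\neq\alpha\in NM$.
We have $F''\neq F'$ by \eqref{eq:T}, and $F''\cdot F=F'\cdot F\neq 0$, so $F'$ and $F''$ are not proportional.
Let $V$ be their orthogonal complement in $K^\bot\otimes\R$, and identify the orthogonal Lie algebra with $\bigwedge^2(K^\bot\otimes\R)$.
The Lie algebras of $U_{F'}$ and $U_{F''}$ are $F'\wedge V$ and $F''\wedge V$.
Their brackets span $\R\,F'\wedge F''\oplus\bigwedge^2V$, so they generate the whole Lie algebra.
\end{proof}

\begin{Remark}
No change of model produces an anti-pluricanonical curve.
Let $\varphi:X\dashrightarrow Z$ be a birational map to a smooth projective surface which conjugates a subgroup of finite index of $\Gamma$ into $\Aut(Z)$.
The curves contracted by $\varphi$ are $\Gamma$-periodic, so there are none.
Hence $\varphi^{-1}$ is a morphism, and $-K_Z$ is not pseudo-effective either.
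\end{Remark}

\subsection{Fields of definition}

\begin{Lemma}
\label{Lem:field}
Suppose that a complex surface $X$ satisfies the assumptions of Proposition \ref{Prop:crit}.
Then so does, with the same $F,F',M,M'$, a surface which is defined over a number field together with all its automorphisms.
\end{Lemma}

\begin{proof}
Choose a finitely generated $\bar\Q$-algebra $A\subset\C$ over which the points $P_i$ are defined.
After localising $A$, they are disjoint sections, the first four are in general position, the automorphisms attached to bases of $M$ and $M'$ extend to the blow-up over $A$, and $F+F'$ is relatively ample.
Then any closed fibre $X_0$ satisfies the assumptions.
Its $n$ points have coordinates in a number field $L$, so $\Gal(\bar\Q/L)$ acts trivially on $\Pic(X_0)$.
We conclude as in \cite[Prop.~2.1]{HS}, where K3 surfaces are treated:
an automorphism of $X_0$ acts on $\Pic(X_0)$ in the same way as its Galois conjugates, and therefore equals them.
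\end{proof}

\section{Halphen surfaces}
\label{s:Hal}

This section recalls how transvections arise from genus one fibrations, and sets up the torsion conditions near the multiple fibre.

\subsection{Translations}
\label{ss:trans}

Let $Y$ be the blow-up of nine distinct points on a smooth plane cubic, and let $C\subset Y$ be the strict transform of the cubic.
Assume that $\OO_C(C)$ has exact order $m\geq 2$.
Then $h^0(-K_Y)=1$, and $|-mK_Y|$ is a pencil without base points.
It defines a relatively minimal genus one fibration whose only multiple fibre is $mC$ (see \cite[\S2.1]{CD}).
One calls $Y$ a \emph{Halphen surface of index $m$}.
Write $F=-mK_Y$.

A class $\alpha\in K_Y^\bot$ has degree zero on the generic fibre, so it acts on that curve by translation.
By relative minimality, this extends to an automorphism $t_\alpha$ of $Y$.
The following formula is classical (cf.~\cite{Giz}, \cite[\S2.4]{CD}).

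\begin{Lemma}
\label{Lem:trans}
Assume that all fibres of $Y$ are irreducible.
Let $X$ be the blow-up of $Y$ in $k$ distinct points which are fixed by $t_\alpha$.
Then $t_\alpha$ lifts to an automorphism of $X$ which acts on $\Pic(X)$ as $T_{F,\alpha}$.
\end{Lemma}

\begin{proof}
The lift and $T_{F,\alpha}$ both fix the $k$ exceptional classes, so it suffices to consider $v\in\Pic(Y)$.
On the generic fibre, $(t_\alpha)_*v$ agrees with $v+(v\cdot F)\alpha$.
All vertical classes are multiples of $K_Y$.
Hence $(t_\alpha)_*v=v+(v\cdot F)\alpha+l(v)F$ for a linear form $l$.
If $v\cdot F\neq 0$, the equality $((t_\alpha)_*v)^2=v^2$ determines $l(v)$ and gives \eqref{eq:T}.
Such vectors span $\Pic(Y)\otimes\Q$.
\end{proof}

\subsection{The multiple fibre}
\label{ss:mult}

Consider a holomorphic family $\mY\to S$ of such surfaces over a small ball, which we shrink whenever necessary.
By Grauert's theorem there are sections
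\[
c\in H^0(\omega_{\mY/S}^{-1}),\qquad q\in H^0(\omega_{\mY/S}^{-m})
\]
such that, on each $Y_x$, the section $c$ cuts out $C_x$ and $c^m,q$ span the pencil.
Thus $s=c^m/q$ is a coordinate on the base of the fibration.

Over a small disc around $s=0$, the section $q$ has no zeroes.
Extracting an $m$-th root of $q$ gives an unramified cyclic cover $\mG$ of this part of $\mY$, with a function $v=c/q^{1/m}$.
Then $(x,v):\mG\to S\times\Delta$ is a smooth proper family of genus one curves $G_{x,v}$, where $\Delta$ is a small disc.
For $v\neq 0$, the curve $G_{x,v}$ maps isomorphically onto the fibre $s=v^m$ of $Y_x$.
The curve $G_{x,0}$ is a connected unramified cover of $C_x$ of degree $m$.

Translation by the pull-back of $\alpha$ is an automorphism of this family.
It covers $t_\alpha$ for $v\neq 0$, and by continuity also for $v=0$.
We obtain:

\begin{Lemma}
\label{Lem:fix}
If the pull-back of $\alpha$ is torsion in $\Pic^0(G_{x,v})$, then a power of $t_\alpha$ fixes every point of the fibre $s=v^m$ of $Y_x$.
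\end{Lemma}

Let $y$ be a section of $\mY\to S$ which meets the multiple fibre over the centre of $S$.
Lift it to $\mG$, and let $v(x)$ be the value of $v$ on the lift.
We call $G_{x,v(x)}$ the \emph{fibre through $y(x)$}.
With this convention, the fibres through $y$ form a smooth family over all of $S$.

\subsection{Betti coordinates}
\label{ss:Betti}

Consider a line bundle of relative degree zero on a smooth family of genus one curves over a complex manifold.
Locally the Jacobians are $\C/(\Z+\Z\tau)$, and the line bundle is given by a function $z$, with $\tau$ and $z$ holomorphic.
The real numbers $\mu,\lambda$ with $z=\mu+\lambda\tau$ are its \emph{Betti coordinates} (cf.~\cite{CMZ}).
They are rational exactly where the line bundle is torsion.
The locus where they take a given value $(\mu_0,\lambda_0)$ is defined by the holomorphic equation
\begin{equation}
\label{eq:Betti}
z-\mu_0-\lambda_0\tau=0.
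\end{equation}

The next lemma will let us impose one torsion condition without verifying any transversality.

\begin{Lemma}
\label{Lem:disc}
Assume that the base is a disc and that the line bundle is torsion over $0$.
Then it is torsion over points different from $0$ and arbitrarily close to it.
\end{Lemma}

\begin{proof}
Let $(\mu_0,\lambda_0)\in\Q^2$ be the Betti coordinates at $0$.
If \eqref{eq:Betti} holds identically, we are done.
Otherwise $0$ is an isolated solution.
By Rouch\'e's theorem, $z-\mu_1-\lambda_1\tau$ has a zero near $0$ for every $(\mu_1,\lambda_1)\in\Q^2$ close enough to $(\mu_0,\lambda_0)$.
This zero is different from $0$ if $(\mu_1,\lambda_1)\neq(\mu_0,\lambda_0)$.
\end{proof}

\section{Surfaces with two Halphen contractions}
\label{s:def}

Fix a prime $m>k$.
We write
\[
f=3e_0-e_1-\dots-e_9,\qquad \eps_j=e_{9+j}\quad(1\leq j\leq k),
\]
so that $f=-K+\eps_1+\dots+\eps_k$.
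Let $R=K^\bot\cap\langle e_0,\dots,e_8\rangle\cong E_8(-1)$, with a basis $\alpha_1,\dots,\alpha_8$.
This lattice is orthogonal to $f$ and to the $\eps_j$.
Put $\alpha=\alpha_1$, and set $r=8$ if $k=1$ and $r=6$ if $k\geq 2$.
For Theorem \ref{thm} only the case $k=1$ is needed, and \ref{ss:one} can then be skipped.

\subsection{The second basis}

For $w\in W$ we use the notation
\[
f'=wf,\qquad \eps_j'=w\eps_j,\qquad \alpha_i'=w\alpha_i,\qquad d_j=\eps_j'-\eps_1\in K^\bot.
\]

\begin{Lemma}
\label{Lem:w}
There is an element $w\in W$ with the following properties.
\begin{enumerate}[(a)]
\item Each of $f,\ \eps_1,\dots,\eps_k,\ mf-\eps_1$ has non-zero intersection with $f'$.
\item A basis of $K^\bot\otimes\Q$ is given by
\[
\begin{array}{ll}
f,\ f',\ \alpha_1',\dots,\alpha_8' & \text{if } k=1,\\
f,\ f',\ \alpha_1',\dots,\alpha_6',\ \alpha,\ d_1,\dots,d_k & \text{if } k\geq 2.
\end{array}
\]
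If $k=1$, then moreover $\alpha=\alpha_1'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
If $k=1$, let $w$ exchange $e_9$ and $e_{10}$.
It fixes $R$ pointwise, and $f\cdot f'=\eps_1\cdot f'=1$.
Both properties follow.

Let $k\geq 2$.
The conditions make sense for any $w\in\SO(K^\bot\otimes\R)$, extended so as to fix $K$, and they are Zariski open.
This algebraic group is irreducible, and $W$ meets it in a dense subgroup by \ref{ss:basics}.
So it suffices to satisfy each condition separately by a real isometry.

For (a), note that the orbit of $f$ spans $K^\bot\otimes\R$ and that none of the listed classes is proportional to $K$.

For (b), put $\eps_j^0=\eps_j-K/k\in K^\bot\otimes\Q$.
These $k$ vectors are linearly independent, orthogonal to $R$ and to $f$, and their sum is $f$.
As $d_j=w\eps_j^0-\eps_1^0$ and $\sum d_j=f'-k\eps_1^0$, property (b) says that
\[
V=\langle f,\eps_1^0,\alpha\rangle\qquad\text{and}\qquad wV',\quad\text{where } V'=\langle\eps_1^0,\dots,\eps_k^0,\alpha_1,\dots,\alpha_6\rangle,
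\]
together span $K^\bot\otimes\R$.
Choose an isotropic vector $g\in K^\bot\otimes\R$ with $f\cdot g=1$.
The orthogonal complement $D$ of $f,g$ in $K^\bot\otimes\R$ is negative definite of dimension $k+7$.
We have $V=\R f\oplus V_0$ and $V'=\R f\oplus V_0'$ with subspaces $V_0,V_0'\subset D$ of dimensions $2$ and $k+5$.
Take an isometry which exchanges $f$ and $g$ and maps $V_0'$ onto the orthogonal complement of $V_0$ in $D$.
Composing with the reflection in a vector of $V_0$ if necessary, we achieve determinant one.
\end{proof}

We fix such a $w$ from now on.

\subsection{An anticanonical surface}
\label{ss:anti}

Let $P_1,\dots,P_n$ lie on a smooth cubic $C$.
Restriction to the strict transform of $C$ gives a homomorphism
\[
\rho:K^\bot\to E=\Pic^0(C).
\]
The lattice $K^\bot$ has the basis $e_0-3e_1,\ e_2-e_1,\dots,e_n-e_1$.
Taking $P_1$ as origin of $C$, we see that $(E,\rho)$ determines the configuration up to projective equivalence.
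We also see that every homomorphism $\rho$ with no root in its kernel comes from $n$ distinct points.

Fix an elliptic curve $E$ and two different points $\eta,\eta'\in E$ of order $m$.
Let $h_E$ be a rational function on $E$ with divisor $m(\eta')-m(0)$.

\begin{Lemma}
\label{Lem:rho}
There is a homomorphism $\rho:K^\bot\to E$ such that
\begin{enumerate}[(a)]
\item $\rho(f)=\eta$ and $\rho(f')=\eta'$;
\item the kernel of $\rho$ contains no root;
\item if $k\geq 2$, then $h_E$ is unramified at the points $z_j=\rho(d_j)$ and takes the same value in $\C^*$ at all of them.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose first that $k\geq 2$.
Choose a local parametrisation $t\mapsto z(t)$ of $E$ at $\eta'$ with $h_E(z(t))=t^m$.
Put $z_j=z(\zeta^jt)$, where $\zeta$ is a primitive $m$-th root of unity.
Since $m$ is a prime greater than $k$, the numbers $\zeta,\dots,\zeta^k$ are linearly independent over $\Q$.
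Hence every non-trivial integral combination of the $z_j$ has non-zero derivative at $t=0$.
For small $t\neq 0$ outside a countable set, the $z_j$ are thus linearly independent over $\Z$, and they satisfy (c).

Now let $k$ be arbitrary, and consider the basis in Lemma \ref{Lem:w}(b).
Send $f,f'$ to $\eta,\eta'$.
Send the other $n-2$ vectors to points of $E$ which are linearly independent over $\Z$, with $d_j\mapsto z_j$ if $k\geq 2$.
As $E$ is divisible, this extends to a homomorphism $\rho$ on $K^\bot$.
Its kernel lies in the plane $\Q f+\Q f'$.

Let $b$ be a root in this plane.
The reflection in $b$ exchanges the two isotropic lines of the plane and preserves the positive cone.
Since $f$ and $f'$ are primitive and lie on the boundary of this cone, it maps $f$ to $f'$.
So $f'-f\in\Z b$, and $\eta\neq\eta'$ implies $\rho(b)\neq 0$.
\end{proof}

Let $x_0$ be the configuration defined by $\rho$.
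Let $\mP$ be a small neighbourhood of $x_0$ in the manifold of $n$-tuples of points with $P_1,\dots,P_4$ fixed.
It has dimension $2n-8$ and carries a family $\mX$ of blow-ups $X_x$.
We will shrink $\mP$ without further mention.

\begin{Lemma}
\label{Lem:Cremona}
The basis $we_0,\dots,we_n$ is geometric on every $X_x$, and the corresponding contractions to $\PP^2$ vary holomorphically with $x$.
\end{Lemma}

\begin{proof}
This is the usual argument for the Cremona action.
At $x_0$ no three points are collinear, by Lemma \ref{Lem:rho}(b).
The same then holds near $x_0$.
So the quadratic transformation centred at any three of the points presents $\mX$ as the blow-up of $n$ other disjoint sections, and changes the basis by the corresponding reflection.
At $x_0$ the new points again lie on a smooth cubic, the image of $C$, and the kernel of $\rho$ is unchanged.
Hence the step can be repeated, and the lemma follows by induction on the length of $w$.
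\end{proof}

\subsection{Deformations}
\label{ss:def}

Let $E_j$ and $E_j'$ be the exceptional curves on $X_x$ with classes $\eps_j$ and $\eps_j'$.
Contracting either collection gives
\[
Y_x\longleftarrow X_x\longrightarrow Y_x',
\]
where $Y_x$ and $Y_x'$ are blow-ups of $\PP^2$ in nine points.
Denote the images of the contracted curves by $y_j\in Y_x$ and $y_j'\in Y_x'$.
Since $\eta,\eta'\neq 0$, the two surfaces have unique anticanonical curves $C_x$ and $C_x'$.
These are smooth and vary holomorphically with $x$.

Let $u_j(x)$ be the value at $y_j$ of a local equation of $C_x$.
As $C_x$ depends only on the first nine points, $du_1,\dots,du_k$ are independent.
Hence the anticanonical locus
\[
\mA=\{u_1=\dots=u_k=0\}\subset\mP
\]
is a submanifold of dimension $n+1$.
For $x\in\mA$, both $C_x$ and $C_x'$ are isomorphic images of the anticanonical curve of $X_x$, and we identify the three curves.
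Let $\tau$ be their period.
By \ref{ss:anti}, the function $\tau$ and the values of $\rho$ on a basis of $K^\bot$, lifted to $\C$, define an injective holomorphic map $\mA\to\C^{n+1}$.
So they are local coordinates.
The same is then true for the rational basis of Lemma \ref{Lem:w}(b).

Define $\mM\subset\mP$ by the conditions
\[
u_2=\dots=u_k=0,\qquad \OO_{C_x}(mC_x)\cong\OO_{C_x},\qquad \OO_{C_x'}(mC_x')\cong\OO_{C_x'}.
\]
Each of the last two conditions is one equation of the form \eqref{eq:Betti}.
On $\mA$, they express the coordinates $\rho(f)$ and $\rho(f')$ in terms of $\tau$.
Therefore $\mM$ is a manifold of dimension $n$, and
\[
\mB=\mM\cap\mA
\]
is a smooth hypersurface in $\mM$ with reduced equation $u=u_1$.
Coordinates on $\mB$ are $\tau$ and the values of $\rho$ on the remaining $n-2$ basis vectors.

For $x\in\mM$, both $Y_x$ and $Y_x'$ are Halphen surfaces of index $m$, with fibre classes
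\[
F=mf,\qquad F'=mf'.
\]
At $x_0$, a component of a reducible fibre would be a $(-2)$-curve disjoint from the multiple fibre, and its class would be a root in the kernel of $\rho$.
So all fibres of $Y_{x_0}$ and $Y'_{x_0}$ are irreducible.
This remains true for all $x\in\mM$: near the multiple fibre by \ref{ss:mult}, and elsewhere because integrality of fibres is an open condition.

\begin{Lemma}
\label{Lem:ample}
For $x\in\mM\setminus\mB$, the class $F+F'$ is ample on $X_x$.
\end{Lemma}

\begin{proof}
Both $F$ and $F'$ are nef, and $F\cdot F'\neq 0$.
By Nakai's criterion, it suffices to show that $F'$ has non-zero degree on every fibre component of the fibration $|F|$.
The points $y_2,\dots,y_k$ lie on $C_x$, while $y_1$ lies on a smooth reduced fibre.
So the fibre components on $X_x$ have the classes
\[
mf,\qquad \eps_1,\dots,\eps_k,\qquad mf-\eps_1,\qquad f-\eps_2-\dots-\eps_k=\eps_1-K.
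\]
Since $K\cdot f'=0$, the claim follows from Lemma \ref{Lem:w}(a).
\end{proof}

\subsection{Moving the points to one fibre}
\label{ss:one}

Let $k\geq 2$.
On $Y_x$, the blown-up points lie on only two fibres.
We now arrange that $y_1',\dots,y_k'$ lie on a single fibre of $Y_x'$.
The number of torsion conditions will then be independent of $n$.

We use the notation of \ref{ss:mult} for the family $(Y_x)_{x\in\mM}$, and the same notation with primes for $(Y_x')_{x\in\mM}$.
Put $s_j'(x)=s'(y_j')$.
For $x\in\mB$, put $z_j(x)=\rho(d_j)$, and let $h_x$ be a function on $\Pic^0(C_x)$ with divisor $m(\rho(f'))-m(0)$.

\begin{Lemma}
\label{Lem:H}
We have $s_j'=(-u)^mH_j$ with nowhere vanishing holomorphic functions $H_j$ on $\mM$.
For $x\in\mB$,
\[
\frac{H_j(x)}{H_1(x)}=\frac{h_x(z_j(x))}{h_x(z_1(x))}.
\]
\end{Lemma}

\begin{proof}
Restrict $\mX$ to $\mM$ and put $\mL=\omega_{\mX/\mM}^{-1}$.
Let $\mE_j,\mE_j'$ be the divisors swept out by $E_j,E_j'$, and let $\mE'=\sum\mE_j'$.
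Let $\vartheta$ and $\vartheta'$ be the canonical sections of $\OO(\mE_1)$ and $\OO(\mE')$.

The pull-back of $c$ is a section of $\mL(\mE_1+\dots+\mE_k)$ which vanishes along $\mE_2,\dots,\mE_k$.
So it gives a section $a$ of $\mL(\mE_1)$.
Along $\mE_1$, this is $u$ times a nowhere vanishing section.
The pull-back of $c'$ is a section of $\mL(\mE')$.

For $x\in\mB$, the sections $a\vartheta'$ and $c'\vartheta$ have the same divisor $C_x+E_1+\sum E_j'$ on $X_x$.
Their ratio is thus a unit on $\mB$.
Extend it to $\mM$ and multiply $c'$ by it; this rescales all $s_j'$ by the same unit.
Now the two sections agree over $\mB$, so
\begin{equation}
\label{eq:delta}
a\vartheta'-c'\vartheta=u\,\delta,\qquad \delta\in H^0(\mL(\mE_1+\mE')).
\end{equation}

Let $x\in\mB$, and put $p=E_1\cap C_x$ and $p_j'=E_j'\cap C_x$.
Then $p_j'-p=z_j(x)$, which is non-zero by Lemma \ref{Lem:rho}(c).
Hence $\vartheta'(p)\neq 0$ and $\vartheta(p_j')\neq 0$.
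Restricting \eqref{eq:delta} to $\mE_1$ and dividing by $u$ shows that $\delta(p)\neq 0$.
So $\delta|_{C_x}$ is a non-zero section of the line bundle $\rho(f')\otimes\OO(p)$ of degree one.
Take $p$ as origin of $C_x$.
As $q'$ has no zero on $C_x$, the meromorphic function
\[
H=\frac{\delta^m}{\vartheta^m\,q'}
\]
restricts on $C_x$ to a non-zero constant multiple of $h_x$.

Finally restrict \eqref{eq:delta} to $\mE_j'$.
This gives $c'=-u\delta/\vartheta$, so that $s_j'=c'^m/q'=(-u)^mH$ on $\mE_j'\setminus\mE_1$.
The function $H$ is holomorphic there.
Hence $H_j=s_j'/(-u)^m$ is holomorphic on $\mM$, and $H_j(x)=H(p_j')$ for $x\in\mB$.
This gives the formula, and $H_j(x_0)\neq 0$ by Lemma \ref{Lem:rho}(c).
\end{proof}

\subsection{The parameter space}

We summarise the construction for all $k\geq 1$.

\begin{Proposition}
\label{Prop:M}
There is a submanifold $\mM^\circ\subset\mM$ of dimension $10$ through $x_0$, transversal to $\mB$, with the following properties.
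\begin{enumerate}[(a)]
\item For $x\in\mM^\circ$, the points $y_1',\dots,y_k'$ lie on one fibre of $Y_x'$.
\item On $\mB^\circ=\mM^\circ\cap\mB$, local coordinates are given by $\tau,\rho(\alpha_1'),\dots,\rho(\alpha_r')$, together with $\rho(\alpha)$ and $z_1$ if $k\geq 2$.
\end{enumerate}
\end{Proposition}

\begin{proof}
If $k=1$, take $\mM^\circ=\mM$.
If $k\geq 2$, define $\mM^\circ$ by the $k-1$ equations $H_j/H_1=1$ for $j\geq 2$.
They imply (a), and they hold at $x_0$ by Lemmas \ref{Lem:rho}(c) and \ref{Lem:H}.
On $\mB$, the function $H_j/H_1$ depends only on the coordinates $\tau,z_1,z_j$.
Its derivative with respect to $z_j$ is non-zero at $x_0$, since $h_E$ is unramified at $z_j$.
So the equations can be solved for $z_2,\dots,z_k$, and the remaining claims follow from the implicit function theorem.
\end{proof}

\section{Torsion conditions}
\label{s:proof}

\subsection{Lifting the translations}

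\begin{Proposition}
\label{Prop:tors}
There are uncountably many $x\in\mM^\circ\setminus\mB^\circ$ such that, for some $N>0$,
the translation $t_{N\alpha}$ of $Y_x$ fixes $y_1,\dots,y_k$, and
the translations $t_{N\alpha_1'},\dots,t_{N\alpha_r'}$ of $Y_x'$ fix $y_1',\dots,y_k'$.
\end{Proposition}

\begin{proof}
By Lemma \ref{Lem:fix} and Proposition \ref{Prop:M}(a), it suffices to make the following line bundles torsion:
\begin{enumerate}[(1)]
\item $\alpha_1',\dots,\alpha_r'$ on the fibre of $Y_x'$ through $y_1'$;
\item if $k\geq 2$, the class $\alpha$ on $C_x$;
\item $\alpha$ on the fibre of $Y_x$ through $y_1$.
\end{enumerate}
With the convention of \ref{ss:mult}, each of them lives on a smooth family of genus one curves over $\mM^\circ$.
Over $\mB^\circ$, each of these curves is $C_x$ or an unramified cover of it, and the line bundles are the pull-backs of $\rho(\alpha_i')$ or $\rho(\alpha)$.

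By Proposition \ref{Prop:M}(b), we can choose $x_1\in\mB^\circ$ at which $\rho(\alpha_1'),\dots,\rho(\alpha_r')$ and $\rho(\alpha)$ are torsion.
For $k=1$ this uses $\alpha=\alpha_1'$.
Then all line bundles in (1), (2), (3) are torsion at $x_1$.

Let $T\subset\mM^\circ$ be the locus where the line bundles in (1) and (2) have the same Betti coordinates as at $x_1$.
It is defined by equations \eqref{eq:Betti}, eight of them if $k=1$ and seven if $k\geq 2$.
Pull-back to an unramified cover is an isogeny of Jacobians.
Hence, on $\mB^\circ$ and up to units, the equations read
\[
\rho(\beta)-\mu_\beta-\lambda_\beta\tau=0\qquad(\mu_\beta,\lambda_\beta\in\Q),
\]
where $\beta$ runs through the classes in (1) and (2).
By Proposition \ref{Prop:M}(b), their differentials are independent on $\mB^\circ$.
So, near $x_1$, the set $T$ is a manifold of dimension at least two which is transversal to $\mB^\circ$.

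Choose a disc in $T$, centred at $x_1$, on which $u$ is a coordinate.
By Lemma \ref{Lem:disc}, it contains a point $x_2$ with $u\neq 0$ at which the line bundle (3) is torsion as well.
The locus in $T$ where (3) has the same Betti coordinates as at $x_2$ is defined by one holomorphic equation.
So it has positive dimension at $x_2$, and all its points near $x_2$ have the required properties.
\end{proof}

\subsection{Proof of Theorems \ref{thm} and \ref{thm2}}

Take $x$ and $N$ as in Proposition \ref{Prop:tors}, and put
\[
X=X_x,\qquad M=\Z N\alpha,\qquad M'=\Z N\alpha_1'+\dots+\Z N\alpha_r'.
\]
The lattices $M\subset R$ and $M'\subset wR$ are negative definite, and orthogonal to $F$ and $F'$ respectively.
By Lemma \ref{Lem:trans}, the corresponding transvections are induced by automorphisms of $X$.
By Lemma \ref{Lem:ample}, the class $F+F'$ is ample.
Proposition \ref{Prop:crit} now gives a group $\Gamma\cong\Z^r*\Z$ satisfying (i) and (ii).
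If $n=10$, then $r=8=n-2$, so (iii) holds too.

A surface has only countably many geometric bases, and each of them determines at most one point of $\mP$.
Hence Proposition \ref{Prop:tors} yields uncountably many isomorphism classes.
The statement about number fields follows from Lemma \ref{Lem:field}.
\qed

\begin{Example}
For $n=10$ and $m=2$, the surfaces have a classical description.
Contracting the exceptional curves over $P_9$ and $P_{10}$ gives a del Pezzo surface $S$ of degree one.
The two Halphen conditions say that $P_9$ and $P_{10}$ are points of order two on the members of $|-K_S|$ through them, with the base point as origin.
Thus $X$ is the blow-up of $S$ in two points on the curve fixed by the Bertini involution.
Such triples $(S,P_9,P_{10})$ have ten moduli, and Proposition \ref{Prop:tors} imposes nine torsion conditions on them.
\end{Example}

\section{Open problems}

Our method does not give Zariski density for $n\geq 11$.
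Indeed, the group of Theorem \ref{thm2} fixes every class orthogonal to $F,F',M,M'$, and these span a space of dimension nine.

\begin{Problem}
For which $n\geq 11$ is there a blow-up of $\PP^2_\C$ in $n$ points whose automorphism group is Zariski dense and has no periodic curve?
\end{Problem}

For the surfaces of Theorem \ref{thm}, the full group $\Aut(X)$ has infinite index in $W_{10}$ by \cite{CD}, since $|-2K_X|$ is empty.
We have only described a subgroup of it.

\begin{Problem}
Determine $\Aut(X)$ for these surfaces.
In particular, is it finitely generated?
\end{Problem}

\end{document}
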